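\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mca}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\sigc}{{\sigma_c}}
\newcommand{\nnabla}{\slashed{\nabla}}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\dive}{div}

\title[Scattering for NLS with trapping potentials]{Energy scattering for nonlinear Schr\"odinger equations with trapping potentials}
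\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35P25}
\keywords{Nonlinear Schr\"odinger equation; Kato potential; Trapping; Morawetz estimate; Scattering}

\begin{document}

\begin{abstract}
We study the equation
\[
i\partial_t u+\Delta u-Vu=\pm|u|^\alpha u,\quad (t,x)\in\R\times\R^3,\quad \tfrac43<\alpha<4.
\]
In the defocusing case we prove that all $H^1$ solutions, radial or not, scatter for every radial Kato potential $V\in L^{3/2}$ whose negative part has Kato norm less than $4\pi$. The potential may be large, rough and stably trapping, and a non-radial repulsive potential may be added to it. This removes the repulsivity and differentiability hypotheses from a theorem of Dinh [arXiv:2001.01783]. The proof rests on a Morawetz estimate, which we obtain from a Riccati inequality for the mass density integrated over time and over spheres. In the focusing case we extend Dinh's scattering criterion to repulsive potentials with no symmetry or regularity, and we show that it fails for some arbitrarily small non-negative radial potentials which are not repulsive.
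\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the long time behavior of solutions to
\begin{equation}\label{NLS}
\left\{\begin{array}{rcl}
i\partial_tu+\Delta u-Vu&=&\pm|u|^\alpha u,\quad (t,x)\in\R\times\R^3,\\
u(0)&=&u_0\in H^1(\R^3),
\end{array}\right.
\end{equation}
in the intercritical range $\frac43<\alpha<4$. The equation is defocusing with the upper sign and focusing with the lower one. The potential is real, and our standing assumptions are
\begin{equation}\label{V1}
V\in\Kc_0\cap L^{\frac32}
\end{equation}
and
\begin{equation}\label{V2}
\|V_-\|_{\Kc}<4\pi.
\end{equation}
Here $a_\pm:=\max\{\pm a,0\}$, and $\Kc_0$ is the closure of the bounded compactly supported functions in the Kato norm
\[
\|V\|_{\Kc}:=\sup_{x\in\R^3}\int_{\R^3}\frac{|V(y)|}{|x-y|}\,dy.
\]

\begin{remark}\label{rem-Kato}
If $V(x)=U(|x|)$, then $\|V\|_\Kc=4\pi\int_0^\infty r|U(r)|\,dr$, and $V\in\Kc_0$ as soon as this is finite (see the Appendix). An example to keep in mind is a smooth radial barrier $V\ge0$ of arbitrary height, supported in $1\le|x|\le2$. It confines every classical particle that starts in the unit ball with energy less than $\max V$.
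\end{remark}

Under \eqref{V1} and \eqref{V2}, the linear flow of $\Hc:=-\Delta+V$ disperses and \eqref{NLS} is locally well-posed in $H^1$ \cite{Hong,HI}. The conserved mass and energy are
\[
M(u):=\int|u|^2dx,\qquad E(u):=\frac12\int\big(|\nabla u|^2+V|u|^2\big)dx\pm\frac1{\alpha+2}\int|u|^{\alpha+2}dx.
\]
We write $E_0$ for the energy when $V=0$.

\begin{definition}[Energy scattering]
A solution $u\in C([0,\infty),H^1)$ \emph{scatters forward in time} if $e^{it\Hc}u(t)$ converges in $H^1$ as $t\to+\infty$. Scattering backward in time is defined likewise.
\end{definition}

\begin{definition}[Repulsive potential]
A function $W\in L^{3/2}$ is \emph{repulsive} if it has a representative which is non-increasing along each ray from the origin. Such a function is non-negative almost everywhere. For $W\in C^1$, the condition reads $x\cdot\nabla W\le0$.
\end{definition}

Linear scattering and small data scattering do not require repulsivity. Our aim is to find out whether large data scattering does.

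\subsection{Known results}

For $V=0$, Ginibre--Velo \cite{GV} proved that all $H^1$ solutions to the defocusing equation scatter, using the Morawetz estimate of Lin--Strauss \cite{LS}. The focusing equation has the standing wave $e^{it}Q$, where $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{\alpha+1}$. Put
\[
\sigc:=\frac{4-\alpha}{3\alpha-4},\qquad
\Nc(f):=\frac{\|f\|_{L^{\alpha+2}}^{\alpha+2}\,[M(f)]^{\sigc}}{\|Q\|_{L^{\alpha+2}}^{\alpha+2}\,[M(Q)]^{\sigc}}.
\]
One says that $u_0$ lies below the ground state if
\begin{equation}\label{below}
E(u_0)[M(u_0)]^\sigc<E_0(Q)[M(Q)]^\sigc,\qquad
\|\nabla u_0\|_{L^2}\|u_0\|_{L^2}^\sigc<\|\nabla Q\|_{L^2}\|Q\|_{L^2}^\sigc.
\end{equation}
When $V=0$ such data scatter \cite{HR,DHR,FXC}. More generally, Duyckaerts--Roudenko proved the following criterion.

\begin{theorem}[\cite{DR}]\label{theo-DR}
Let $\frac43<\alpha<4$ and $V=0$. Let $u$ be an $H^1$ solution to the focusing problem with maximal forward interval $[0,T^*)$. If
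\begin{equation}\label{crit}
\sup_{0\le t<T^*}\Nc(u(t))<1,
\end{equation}
then $T^*=\infty$ and $u$ scatters forward in time.
\end{theorem}

For Kato potentials and $\alpha=2$, Hong \cite{Hong} proved scattering below the ground state when $V$ is repulsive and $x\cdot\nabla V\in L^{3/2}$. He also treated the defocusing equation when $\|(x\cdot\nabla V)_+\|_\Kc$ is small, and he asked whether repulsivity is necessary for large data scattering. Hamano--Ikeda \cite{HI} extended the focusing result to $\frac43<\alpha<4$ for radial potentials and radial data. For non-radial data, Dinh obtained the following theorem, which is our starting point.

\begin{theorem}[\cite{Dinh}]\label{theo-Dinh}
Let $\frac43<\alpha<4$. Suppose that $V$ is radial and satisfies \eqref{V1}, that $x\cdot\nabla V\le0$, and that $\partial_rV\in L^q$ for all $\frac32\le q\le\infty$. Then every $H^1$ solution to the defocusing problem scatters in both directions, and every $H^1$ solution to the focusing problem satisfying \eqref{crit} scatters forward in time.
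\end{theorem}

The defocusing statement in \cite{Dinh} also has a variant for non-radial repulsive potentials which are concave on $\R^3$. A non-negative concave function on $\R^3$ is constant, so this variant adds no further examples. The proof of Theorem \ref{theo-Dinh} follows the interaction Morawetz method of Dodson--Murphy \cite{DM}. As in \cite{Hong,HI}, repulsivity is used to give a sign to the potential term in a Morawetz identity. It is also assumed in later work at and above the threshold, such as \cite{MMZ,AHI,Hamano}.

Much less is known in the presence of trapping, even for the defocusing equation. Lafontaine \cite{Laf} proved scattering for a sum of two repulsive potentials with strictly convex level surfaces, where the trapping is unstable. Lafontaine--Shakarov \cite{LafS1,LafS2} allow strong trapping, by a metric or by a nonlinear potential, but add a damping term in the trapping region. For general localized potentials, Tao \cite{Tao08} (radial case, high dimensions) and Soffer--Stewart \cite{SS} (one dimension) split the solution into a free wave and a localized or weakly localized remainder, which is not shown to vanish. We know of no earlier large data scattering theorem for \eqref{NLS} that covers the barriers of Remark \ref{rem-Kato}.

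\subsection{Main results}

In the defocusing case we consider the potentials
\begin{equation}\label{V3}
V(x)=U(|x|)+W(x),\qquad U(|\cdot|),\,W\in\Kc_0\cap L^{\frac32},\qquad W\text{ repulsive},
\end{equation}
for which
\begin{equation}\label{V4}
\theta:=\int_0^\infty rU_-(r)\,dr<1.
\end{equation}
They satisfy \eqref{V1} and \eqref{V2}. Conversely, by Remark \ref{rem-Kato}, every radial potential satisfying \eqref{V1} and \eqref{V2} is of this form, with $W=0$.

\begin{theorem}[Scattering]\label{theo-main}
Let $\frac43<\alpha<4$.

\noindent$\bullet$ (The defocusing case) Let $V$ be any radial potential satisfying \eqref{V1} and \eqref{V2} or, more generally, any potential satisfying \eqref{V3} and \eqref{V4}. Then for every $u_0\in H^1$, the solution to the defocusing problem \eqref{NLS} is global and scatters in both directions.

\noindent$\bullet$ (The focusing case) Let $V$ be any repulsive potential satisfying \eqref{V1}. If an $H^1$ solution to the focusing problem \eqref{NLS} satisfies \eqref{crit}, then $T^*=\infty$ and the solution scatters forward in time.
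\end{theorem}

Both parts contain the corresponding parts of Theorem \ref{theo-Dinh}. In the first, the hypotheses on $x\cdot\nabla V$ and on $\partial_rV$ are removed. In the second, radial symmetry and the hypothesis on $\partial_rV$ are removed. The first part is our main contribution, and it follows from an a priori estimate.

\begin{theorem}[Morawetz estimate without repulsivity]\label{theo-mora}
Let $\frac43<\alpha<4$, let $V$ satisfy \eqref{V3} and \eqref{V4}, and set
\begin{equation}\label{Gamma}
\Gamma:=\exp\Big(\frac2{1-\theta}\int_0^\infty r|U(r)|\,dr\Big).
\end{equation}
There is an absolute constant $C$ such that every $H^1$ solution to the defocusing problem \eqref{NLS} satisfies
\begin{equation}\label{mora}
\int_\R\int_{\R^3}\frac{|u|^{\alpha+2}}{|x|}\,dxdt
+\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big)dxdt
\le\frac{C\,\Gamma}{(1-\theta)^{3/2}}\sqrt{M(u_0)E(u_0)}.
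\end{equation}
\end{theorem}

\begin{remark}\label{rem-sharp}
For radial potentials, the constant $4\pi$ in \eqref{V2} cannot be increased: with any larger constant, the defocusing equation may have standing waves. Moreover, among $C^1$ potentials supported in a fixed ball, the class \eqref{V3}--\eqref{V4} contains a $C^1$ neighborhood of every radial potential satisfying \eqref{V2}. Both facts are checked in the Appendix.
\end{remark}

\begin{remark}
The Yukawa potential $c|x|^{-1}e^{-a|x|}$, with $a>0$ and $c\neq0$, has $\partial_rV\notin L^{3/2}_{\rm loc}$, so Theorem \ref{theo-Dinh} does not apply to it. Theorem \ref{theo-main} applies for $c>-a$ in the defocusing case, and for $c>0$ in the focusing case.
\end{remark}

The focusing part has the usual consequence, now with no symmetry of the potential or of the data.

\begin{corollary}[Scattering below the ground state]\label{coro-below}
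Let $\frac43<\alpha<4$ and let $V$ be a repulsive potential satisfying \eqref{V1}. If $u_0\in H^1$ satisfies \eqref{below}, then the solution to the focusing problem \eqref{NLS} is global and scatters in both directions.
\end{corollary}

In view of the defocusing case, one might expect the focusing results to hold for all radial $V\ge0$. They do not.

\begin{theorem}[Failure in the focusing case without repulsivity]\label{theo-fail}
\leavevmode
\begin{enumerate}
\item[(i)] For each $\alpha\in(\frac43,4)$ there is a radial $Z\in C_c^\infty(\R^3)$, $Z\ge0$, such that for all small $\eps>0$, the focusing problem with $V=\eps Z$ has a standing wave $e^{it}\varphi\ne0$ with $\Nc(\varphi)<1$.
\item[(ii)] There is a radial $Z\in C_c^\infty(\R^3)$, $Z\ge0$, with the following property. For each small $\eps>0$ there is $\alpha_\eps>\frac43$ such that, for $\frac43<\alpha<\alpha_\eps$, the focusing problem with $V=\eps Z$ has a standing wave $e^{it}\varphi\neq0$ whose initial datum satisfies \eqref{below}.
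\end{enumerate}
\end{theorem}

\begin{remark}
Thus, for radial potentials, the answer to Hong's question depends on the sign of the nonlinearity. Two cases are not decided here: the defocusing equation with an arbitrary non-radial potential, and scattering under \eqref{below} for non-repulsive potentials when $\alpha$ is not close to $\frac43$, in particular when $\alpha=2$.
\end{remark}

\subsection{Outline of the proof}

The usual proof of a Morawetz estimate chooses one multiplier for which all terms have a sign. We use instead the identities for all radial multipliers at once. Together they form an ordinary differential equation for
\[
m(r):=r^2\int_0^T\int_{\Sb^2}|u(t,r\omega)|^2\,d\omega dt.
\]
After discarding the nonlinear and angular terms, which have a good sign, and applying the Cauchy--Schwarz inequality, we are left with the closed system
\begin{equation}\label{closed}
\frac{(m')^2}m-m''+2Um\le G,\qquad G'=2Um',
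\end{equation}
where $G(\infty)$ is bounded in terms of mass and energy, uniformly in $T$. We have to bound $G$ on the whole half-line. The key quantity is
\[
\lambda:=\frac G{2m}-\Big(\frac{m'}{2m}\Big)^2.
\]
Whatever $U$ is, $\lambda$ is non-decreasing where $m$ decreases and non-increasing where $m$ increases. Combining this with a Riccati comparison and the finiteness of the mass, we show that $\lambda>0$ and $|m'|\lesssim rG$. Gronwall's inequality then bounds $G$, and it requires exactly that the Kato norm be finite.

If $m=v^2$, where $v$ is a real solution of $-v''+Uv=k^2v$, then \eqref{closed} holds with equality for $G=2((v')^2+k^2v^2)$, and $\lambda=k^2$. So $G$ generalizes the Pr\"ufer amplitude. Energies of this kind are classical in the linear theory at a fixed frequency \cite{Kato}, where they give exponential resolvent bounds without any non-trapping assumption \cite{Datchev,DS}. A nonlinear solution cannot be analyzed one frequency at a time, and the function $\lambda$ replaces the missing spectral parameter.

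The remaining arguments use known ideas. We pass from \eqref{mora} to scattering as in \cite{LS,GV}; see also \cite[Chapter 7]{Caz}. In the focusing case we average virial identities over many scales, as in \cite{DM}, to obtain decay on bounded sets. Far from the origin, we take weak limits and apply Theorem \ref{theo-DR}. These limits carry no radiation, an observation in the spirit of Tao \cite{Tao04}.

Section \ref{S2} collects linear and variational estimates. Section \ref{S3} contains the local theory and a sufficient condition for scattering. The Morawetz estimates, including Theorem \ref{theo-mora}, are proved in Section \ref{S4}, and Theorem \ref{theo-main} in Section \ref{S5}. Corollary \ref{coro-below} and Theorem \ref{theo-fail} are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

A pair $(q,r)$ is admissible if $\frac2q+\frac3r=\frac32$ and $2\le r\le6$. Throughout, we write
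\[
\rho:=\alpha+2\in\big(\tfrac{10}3,6\big),\qquad \gamma:=\frac{4\rho}{3\alpha}.
\]
The pair $(\gamma,\rho)$ is admissible and $2<\gamma<\rho$. Since $\overline{u(-t)}$ solves \eqref{NLS} whenever $u$ does, it suffices to consider positive times.

\subsection{Dispersive and Strichartz estimates}

The next lemma is taken from \cite[Section 2.1]{Hong}, which relies on \cite{BG,KT}.

\begin{lemma}[\cite{Hong}]\label{lem-linear}
Let $V$ satisfy \eqref{V1} and \eqref{V2}. Then
\begin{equation}\label{disp}
\|e^{-it\Hc}f\|_{L^r}\lesssim|t|^{-3(\frac12-\frac1r)}\|f\|_{L^{r'}},\qquad 2\le r\le\infty.
\end{equation}
If $i\partial_tz-\Hc z=F$ on an interval $I\ni t_0$, and $(q,r)$, $(\tilde q,\tilde r)$ are admissible, then
\begin{equation}\label{stri}
\|z\|_{L^q(I,L^r)}\lesssim\|z(t_0)\|_{L^2}+\|F\|_{L^{\tilde q'}(I,L^{\tilde r'})}.
\end{equation}
Finally, $\|(1+\Hc)^{1/2}f\|_{L^r}\sim\|f\|_{W^{1,r}}$ for $1<r<3$.
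\end{lemma}

The pairs $(10,\frac{30}{13})$ and $(\frac{10}3,\frac{10}3)$ are admissible, and $W^{1,30/13}\subset L^{10}$. Hence, for $\frac{10}3\le a\le10$,
\begin{equation}\label{stri1}
\|z\|_{L^\infty(I,H^1)}+\|z\|_{L^{10}(I,W^{1,\frac{30}{13}})}+\|z\|_{L^a(I\times\R^3)}
\lesssim\|z(t_0)\|_{H^1}+\|F\|_{L^2(I,W^{1,\frac65})}.
\end{equation}
By \eqref{disp}, \eqref{stri1} and density,
\begin{equation}\label{lin-decay}
\lim_{t\to\infty}\|e^{-it\Hc}f\|_{L^\rho}=0,\qquad f\in H^1.
\end{equation}
In particular, a non-zero standing wave does not scatter.

\subsection{Polar coordinates}

For $f\in H^1$ put $v(r,\omega):=rf(r\omega)$. Then
\begin{equation}\label{polar}
r^2|\partial_rf|^2=|\partial_rv|^2-\partial_r\big(|v|^2/r\big).
\end{equation}
By density of $C_c^\infty(\R^3)$, we have $v\in H^1_0((0,\infty),L^2(\Sb^2))$, $\|\partial_rv\|_{L^2(drd\omega)}=\|\partial_rf\|_{L^2(\R^3)}$, and
\begin{equation}\label{polar2}
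\int_{|x|\le R}|\partial_rf|^2dx\le\int_0^R\int_{\Sb^2}|\partial_rv|^2d\omega dr.
\end{equation}
Since $|v(r,\omega)|^2\le r\int_0^\infty|\partial_sv(s,\omega)|^2ds$, a potential satisfying \eqref{V3} and \eqref{V4} obeys
\begin{equation}\label{form}
\int V|f|^2dx\ge-\theta\|\nabla f\|_{L^2}^2.
\end{equation}

\subsection{Variational analysis}

The function $Q$ maximizes $\|f\|_{L^\rho}^\rho\|\nabla f\|_{L^2}^{-3\alpha/2}\|f\|_{L^2}^{-(4-\alpha)/2}$ on $H^1\setminus\{0\}$ \cite{Wein83}, and it satisfies the Pohozaev identities
\begin{equation}\label{poho}
M(Q)=\frac{4-\alpha}{3\alpha}\|\nabla Q\|_{L^2}^2=\frac{4-\alpha}{2\rho}\|Q\|_{L^\rho}^\rho=2\sigc E_0(Q).
\end{equation}
Raising the resulting sharp Gagliardo--Nirenberg inequality to the power $\frac4{3\alpha}$ and rearranging, one gets, as in \cite[Section 4]{Dinh},
\begin{equation}\label{coer}
\frac{3\alpha}{2\rho}\|f\|_{L^\rho}^\rho\le\Nc(f)^{\frac{3\alpha-4}{3\alpha}}\|\nabla f\|_{L^2}^2,\qquad f\in H^1.
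\end{equation}

\section{Local theory}\label{S3}

\subsection{Local well-posedness}

\begin{lemma}[\cite{HI}]\label{lem-lwp}
Let $\frac43<\alpha<4$ and let $V$ satisfy \eqref{V1} and \eqref{V2}. For $u_0\in H^1$, the problem \eqref{NLS} has a unique solution on an interval $I=[-T,T]$, with $T=T(\|u_0\|_{H^1})>0$. It belongs to $C(I,H^1)\cap L^{10}(I,W^{1,30/13})$ and conserves mass and energy.
\end{lemma}

In both cases of Theorem \ref{theo-main}, it follows that $T^*=\infty$ and
\begin{equation}\label{bounded}
A:=\sup_{t\ge0}\|u(t)\|_{H^1}<\infty.
\end{equation}
Indeed, in the defocusing case \eqref{form} gives
\begin{equation}\label{energy}
(1-\theta)\|\nabla u(t)\|_{L^2}^2\le2E(u_0).
\end{equation}
In the focusing case, \eqref{crit} bounds $\|u(t)\|_{L^\rho}$, and $V\ge0$ gives
\begin{equation}\label{energy-f}
\|\nabla u(t)\|_{L^2}^2\le2E(u_0)+\tfrac2\rho\|u(t)\|_{L^\rho}^\rho.
\end{equation}

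\subsection{Approximation of the potential}

The following lemma lets us prove a priori estimates for smooth potentials only.

\begin{lemma}\label{lem-approx}
Let $V=U+W$ satisfy \eqref{V3} and \eqref{V4}. There are $U_n\in C_c^\infty((0,\infty))$, with $U_n=0$ if $U=0$, and repulsive $W_n\in C_c^\infty(\R^3)$, such that
\[
\int_0^\infty r|U_n-U|\,dr\to0,\qquad V_n:=U_n(|\cdot|)+W_n\to V\quad\text{in }L^{\frac32}.
\]
Let $u\in C([0,T],H^1)$ solve \eqref{NLS}, with either sign, and let $u_n$ be the solution with the same datum and with potential $V_n$. Then for large $n$, $u_n$ exists on $[0,T]$ and is bounded in $C([0,T],H^1)$ uniformly in $n$. Moreover, $u_n\to u$ in $C([0,T],L^2\cap L^\rho)$.
\end{lemma}

\begin{proof}
The $U_n$ exist because $C_c^\infty((0,\infty))$ is dense in $L^1(rdr)\cap L^{3/2}(r^2dr)$. For $W$, we may assume $W\geq0$ everywhere. The function equal to $n$ for $|x|<\frac1n$, to $\min\{W,n\}$ for $\frac1n\le|x|\le n$, and to $0$ for $|x|>n$, is repulsive and tends to $W$ in $L^{3/2}$. Average it over the group of dilations and rotations, against a smooth probability density supported close enough to the identity. The result $W_n$ is repulsive, compactly supported and constant near $0$. It is smooth because the group acts transitively on $\R^3\setminus\{0\}$.

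Let $T_n$ be the supremum of those $\tau\le T$ for which $u_n$ exists on $[0,\tau]$ and $\|u_n-u\|_{L^\infty([0,\tau],L^\rho)}\le1$. By the conservation laws and \eqref{form} for $V_n$, the $u_n$ with $n$ large are uniformly bounded in $H^1$ on $[0,T_n)$. In particular they extend past $T_n$. The difference $d_n:=u_n-u$ solves
\[
i\partial_td_n-\Hc d_n=(V_n-V)u_n\pm\big(|u_n|^\alpha u_n-|u|^\alpha u\big).
\]
We apply \eqref{stri} on $I=[a,b]\subset[0,T_n]$, with the first term on the right in $L^2L^{6/5}$ and the second in $L^{\gamma'}L^{\rho'}$. This gives
\[
\|d_n\|_{L^\infty(I,L^2)}+\|d_n\|_{L^\gamma(I,L^\rho)}
\le C\Big(\|d_n(a)\|_{L^2}+\|V_n-V\|_{L^{3/2}}+|I|^{1-\frac2\gamma}\|d_n\|_{L^\gamma(I,L^\rho)}\Big),
\]
with $C$ independent of $n$. The last term is absorbed when $|I|$ is small. Iterating a bounded number of times, we get $\|d_n\|_{L^\infty([0,T_n],L^2)}\to0$. By interpolation with $L^6$, the same holds in $L^\rho$. Hence $T_n=T$ for large $n$.
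\end{proof}

\subsection{A sufficient condition for scattering}

The next lemma is a variant of the criteria in \cite{Tao04,DM,Dinh}.

\begin{lemma}\label{lem-scat}
Let $\frac43<\alpha<4$, let $V$ satisfy \eqref{V1} and \eqref{V2}, and let $u$ solve \eqref{NLS}, with either sign, on $[0,\infty)$. Assume \eqref{bounded}. Then
\begin{equation}\label{past}
\|e^{-i(t-s)\Hc}u(s)\|_{L^\rho}\le\|e^{-it\Hc}u_0\|_{L^\rho}+C(t-s)^{-\frac\alpha{2\rho}},\qquad0\le s<t.
\end{equation}
If moreover
\begin{equation}\label{windows}
\liminf_{T\to\infty}\int_{T-L}^T\|u(t)\|_{L^\rho}^\rho\,dt=0\quad\text{for every }L>0,
\end{equation}
then $u$ scatters forward in time.
\end{lemma}

\begin{proof}
Constants may depend on $A$. The function
\[
F:=e^{-i(t-s)\Hc}u(s)-e^{-it\Hc}u_0=\mp i\int_0^se^{-i(t-\tau)\Hc}(|u|^\alpha u)(\tau)\,d\tau
\]
satisfies $\|F\|_{L^2}\le2A$. Since $H^1\subset L^{\alpha+1}$, \eqref{disp} gives $\|F\|_{L^\infty}\lesssim(t-s)^{-1/2}$. Interpolation yields \eqref{past}.

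Let $z_T(t):=e^{-i(t-T)\Hc}u(T)$. For $t\ge T>L$, Duhamel's formula on $[T-L,T]$, \eqref{past} and \eqref{disp} give
\[
\|z_T(t)\|_{L^\rho}\le\|e^{-it\Hc}u_0\|_{L^\rho}+CL^{-\frac\alpha{2\rho}}
+C\int_0^L\tau^{-\frac{3\alpha}{2\rho}}\|u(T-\tau)\|_{L^\rho}^{\alpha+1}d\tau.
\]
Here $\frac{3\alpha}{2\rho}<1$ and $\|u\|_{L^\rho}$ is bounded. So by \eqref{windows}, for fixed $L$, the last integral tends to zero along a sequence $T\to\infty$. Using \eqref{lin-decay} and then letting $L\to\infty$, we find
\[
\liminf_{T\to\infty}\|z_T\|_{L^\infty([T,\infty),L^\rho)}=0.
\]
The $z_T$ are bounded in $L^\gamma L^\rho$ and in $L^{10}_{t,x}$, and $\gamma<\rho<q<10$ for $q:=\frac{5\alpha}2$. We interpolate first to $L^\rho_{t,x}$ and then to $L^q_{t,x}$. Thus for any $\eps>0$ there is $T$ with $\|z_T\|_{L^q([T,\infty)\times\R^3)}\le\eps$.

For $I=[T,T']$ put $Y_1:=\|u\|_{L^q(I\times\R^3)}$ and $Y_2:=\|u\|_{L^{10}(I,W^{1,30/13})}$. Both are finite and continuous in $T'$. H\"older's inequality gives $\||u|^\alpha u\|_{L^2(I,W^{1,6/5})}\lesssim Y_1^\alpha Y_2$, so by \eqref{stri1},
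\[
Y_1\le\eps+CY_1^\alpha Y_2,\qquad Y_2\le CA+CY_1^\alpha Y_2.
\]
As $\alpha>1$, a continuity argument shows that for small $\eps$ we have $Y_1\le2\eps$ and $Y_2\le2CA$ for all $T'$. Therefore $|u|^\alpha u\in L^2([T,\infty),W^{1,6/5})$. By \eqref{stri1}, $e^{it\Hc}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\section{Morawetz estimates}\label{S4}

\subsection{A differential inequality}

The following lemma is the heart of the paper.

\begin{lemma}\label{lem-ode}
Let $U\in C_c((0,\infty))$ be real and satisfy \eqref{V4}, and let $\Gamma$ be given by \eqref{Gamma}. Let
\[
m\in C([0,\infty))\cap W^{2,1}_{\rm loc}((0,\infty))\cap L^1((0,\infty)),\qquad m\ge0,\qquad m(0)=0.
\]
Let $D\ge0$ and put $G(r):=D-2\int_r^\infty Um'\,ds$. Suppose that for some measurable $K\ge0$,
\begin{equation}\label{ode-hyp}
(m')^2\le4mK,\qquad 4K-m''+2Um\le G\qquad\text{a.e. on }(0,\infty).
\end{equation}
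Then for all $r>0$,
\begin{equation}\label{ode-concl}
G(r)\le\Gamma D,\qquad|m'(r)|\le\frac{\Gamma D}{1-\theta}\,r,\qquad m(r)\le\frac{\Gamma D}{2(1-\theta)}\,r^2.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to $m>0$.} Let $m_0:=r^2e^{-2r}$ and $K_0:=(1-r)^2e^{-2r}$, so that $(m_0')^2=4m_0K_0$. The function
\[
4K_0-m_0''+2Um_0+2\int_r^\infty Um_0'\,ds
\]
is bounded above by some $c>0$. By the Cauchy--Schwarz inequality, the triple $(m+\eps m_0,K+\eps K_0,D+c\eps)$ satisfies the hypotheses for every $\eps>0$. The conclusions pass to the limit $\eps\to0$. So we may assume that $m>0$ on $(0,\infty)$.

\textbf{Step 2. A monotonicity formula.} The functions
\[
p:=\frac{m'}{2m},\qquad\lambda:=\frac G{2m}-p^2
\]
are locally absolutely continuous on $(0,\infty)$. By \eqref{ode-hyp},
\[
p'=\frac1{2m}\Big(m''-\frac{(m')^2}m\Big)\ge U-\frac G{2m}.
\]
Hence there is a locally integrable function $\mu\ge0$ such that
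\begin{equation}\label{p-eq}
p'=U-\lambda-p^2+\mu.
\end{equation}
Since $G'=2Um'$, we have $(G/2m)'=2p(U-\lambda-p^2)$. Subtracting $2pp'$, we see that the potential cancels:
\begin{equation}\label{lambda-eq}
\lambda'=-2p\mu.
\end{equation}

\textbf{Step 3. A Riccati comparison.} Let $\kappa:=\big(\lambda_++(p_+)^2\big)^{1/2}$. We claim that
\begin{equation}\label{kappa}
\kappa(r)\ge\frac{1-\theta}r,\qquad r>0.
\end{equation}
By \eqref{p-eq} and \eqref{lambda-eq}, almost everywhere,
\[
(\kappa^2)'=2\mu\big(p_+-p\,\mathbf 1_{\{\lambda>0\}}\big)+2p_+(U-\lambda-p^2).
\]
The first term is non-negative. Where $p>0$ we have $\lambda+p^2\le\kappa^2$ and $p\le\kappa$. It follows that $(\kappa^2)'\ge-2\kappa(U_-+\kappa^2)$, that is,
\begin{equation}\label{riccati}
\kappa'\ge-U_--\kappa^2\qquad\text{a.e. on }\{\kappa>0\}.
\end{equation}
For $\delta>0$ so small that $\int_0^\infty(s+\delta)U_-\,ds<1$, put
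\[
k_\delta(r):=\frac1{r+\delta}\Big(1-\int_0^r(s+\delta)U_-(s)\,ds\Big).
\]
Then $0<k_\delta\le(r+\delta)^{-1}$ and
\[
k_\delta'=-U_--\frac{k_\delta}{r+\delta}\le-U_--k_\delta^2.
\]
Since $\log m(r)\to-\infty$ as $r\to0$, the function $p=\frac12(\log m)'$ is unbounded above near $0$. So there are arbitrarily small $r_0>0$ with $\kappa(r_0)\ge k_\delta(r_0)$. To the right of $r_0$, as long as $\kappa>0$, \eqref{riccati} gives
\[
(\kappa-k_\delta)'\ge-(\kappa+k_\delta)(\kappa-k_\delta),
\]
and hence $\kappa\ge k_\delta$. Since $k_\delta>0$, the continuous function $\kappa$ cannot reach zero, and so $\kappa\ge k_\delta$ on $[r_0,\infty)$. Letting $r_0\to0$ and then $\delta\to0$ proves \eqref{kappa}.

\textbf{Step 4. Positivity of $\lambda$.} Suppose that $\lambda(r_1)\le0$ for some $r_1>0$. By \eqref{kappa}, $p(r_1)>0$. Let $[r_1,r_2)$ be the maximal interval on which $p>0$. By \eqref{lambda-eq}, $\lambda$ is non-increasing there, so $\lambda\le0$, and therefore $p=\kappa\ge(1-\theta)/r$ on $[r_1,r_2)$. By continuity of $p$, this forces $r_2=\infty$. Then $m$ is positive and increasing on $[r_1,\infty)$, which contradicts $m\in L^1$. Thus $\lambda>0$ on $(0,\infty)$.

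\textbf{Step 5. Conclusion.} By Step 4, $G>0$, and $k:=(G/2m)^{1/2}=(\lambda+p^2)^{1/2}$ satisfies $k\ge|p|$ and $k\ge\kappa$. Using \eqref{kappa}, we get
\begin{equation}\label{m-prime}
|m'|=2m|p|\le2mk=\frac Gk\le\frac{rG}{1-\theta}.
\end{equation}
Hence $|G'|\le\frac2{1-\theta}r|U|G$. Since $G=D$ for large $r$, Gronwall's inequality gives $G\le\Gamma D$. The other two bounds in \eqref{ode-concl} follow from \eqref{m-prime} and $m(0)=0$.
\end{proof}

\subsection{Morawetz estimate in the defocusing case}

We use the standard Morawetz identity; see, e.g., \cite[Section 4]{Dinh}. Let $V\in C_c^\infty(\R^3)$ and $X\in C_c^\infty(\R^3,\R^3)$, and let $u$ be an $H^1$ solution to \eqref{NLS}. Then $\Mca_X(t):=2\ima\int\overline u\,X\cdot\nabla u\,dx$ satisfies
\begin{equation}\label{identity}
\begin{aligned}
\frac d{dt}\Mca_X={}&4\sum_{j,k}\int\partial_kX_j\rea(\partial_ju\,\partial_k\overline u)\,dx-\int(\Delta\dive X)|u|^2dx\\
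&\pm\frac{2\alpha}\rho\int(\dive X)|u|^\rho dx-2\int(X\cdot\nabla V)|u|^2dx.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo-mora}]
Fix $T>0$. In the first three steps we assume that $U\in C_c^\infty((0,\infty))$ and $W\in C_c^\infty(\R^3)$.

\textbf{Step 1. The identity in polar coordinates.} For a function $f(t,x)$ we write
\[
\langle f\rangle(r):=r^2\int_0^T\int_{\Sb^2}f(t,r\omega)\,d\omega dt.
\]
Let $v:=ru$, let $\nnabla$ be the angular part of the gradient, and set
\[
m:=\langle|u|^2\rangle=\int_0^T\!\int_{\Sb^2}|v|^2d\omega dt,\qquad
K:=\int_0^T\!\int_{\Sb^2}|\partial_rv|^2d\omega dt,\qquad
P:=\frac{2\alpha}\rho\langle|u|^\rho\rangle,
\]
\[
B:=\frac4r\langle|\nnabla u|^2\rangle+\frac2rP-2\langle\partial_rW\,|u|^2\rangle,\qquad
\beta(r):=\Big[2r^2\ima\int_{\Sb^2}\overline u\,\partial_ru\,d\omega\Big]_{t=0}^{t=T}.
\]
The functions $m,K,P$ are non-negative and integrable on $(0,\infty)$. Each of the three terms of $B$ is non-negative and integrable on $(\delta,\infty)$ for every $\delta>0$. Since $v\in H^1_0((0,\infty),L^2((0,T)\times\Sb^2))$, the function $m$ is absolutely continuous, $m(0)=0$, and $(m')^2\le4mK$. Finally, by \eqref{energy},
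\begin{equation}\label{D}
\|\beta\|_{L^1(0,\infty)}\le4\sup_t\|u(t)\|_{L^2}\|\nabla u(t)\|_{L^2}\le D:=4\Big(\frac{2M(u_0)E(u_0)}{1-\theta}\Big)^{\frac12}.
\end{equation}

Take $X=g(r)x/r$ with an arbitrary real $g\in C_c^\infty((0,\infty))$. Then
\[
\dive X=g'+\frac{2g}r,\qquad\Delta\dive X=g'''+\frac{4g''}r,\qquad
\sum_{j,k}\partial_kX_j\rea(\partial_ju\,\partial_k\overline u)=g'|\partial_ru|^2+\frac gr|\nnabla u|^2.
\]
By \eqref{polar}, $\langle|\partial_ru|^2\rangle=K-(m/r)'$, so that
\[
4\int_0^\infty g'\langle|\partial_ru|^2\rangle\,dr=\int_0^\infty\Big(4g'K+\frac{4g''}rm\Big)dr.
\]
We integrate \eqref{identity} over $[0,T]$. The terms containing $g''$ cancel, and we obtain
\begin{equation}\label{weak}
\int_0^\infty g\beta\,dr=\int_0^\infty\big(g'(4K+P)-g'''m+gB-2gU'm\big)dr.
\end{equation}

\textbf{Step 2. The differential inequality.} Consider the distribution $h:=4K+P-m''+2Um$ on $(0,\infty)$. Since $g$ is arbitrary, \eqref{weak} says that
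\[
h'=B+2Um'-\beta.
\]
The right side is integrable on $(\delta,\infty)$ for every $\delta>0$. So $h$ is a locally absolutely continuous function with a limit at infinity, and in particular $m\in W^{2,1}_{\rm loc}((0,\infty))$. The limit is zero. Indeed, let $\zeta\in C_c^\infty((0,1))$ have integral one. Then for large $R$,
\[
\int h(r)\zeta(r-R)\,dr=\int\big((4K+P)(r)\zeta(r-R)-m(r)\zeta''(r-R)\big)dr,
\]
and this tends to $0$ as $R\to\infty$ because $K,P,m\in L^1$. Thus $h(r)=\int_r^\infty(\beta-B-2Um')\,ds$. By \eqref{D}, almost everywhere,
\begin{equation}\label{master}
4K-m''+2Um+P+\int_r^\infty B\,ds\le D-2\int_r^\infty Um'\,ds=:G(r).
\end{equation}
As $P,B\ge0$, Lemma \ref{lem-ode} applies and gives \eqref{ode-concl}.

\textbf{Step 3. Recovering the discarded terms.} We integrate \eqref{master} over $(\delta,R)$ and let $\delta\to0$. By \eqref{ode-concl}, $m'(\delta)\to0$, and
\begin{align*}
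4\int_0^RK\,dr+\int_0^\infty\min\{r,R\}B\,dr
&\le R\Gamma D+m'(R)+2\int_0^RU_-m\,dr\\
&\le R\Gamma D\Big(1+\frac1{1-\theta}+\frac\theta{1-\theta}\Big)=\frac{2R\Gamma D}{1-\theta}.
\end{align*}
Since $rB\ge4\langle|\nnabla u|^2\rangle$, this estimate, \eqref{polar2} and the bound on $m$ in \eqref{ode-concl} give
\begin{equation}\label{mora-a}
\frac1R\int_0^T\int_{|x|\le R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big)dxdt\le\frac{\Gamma D}{1-\theta}.
\end{equation}
Dividing the same estimate by $R$ and letting $R\to0$, we get by monotone convergence
\begin{equation}\label{mora-b}
\frac{4\alpha}\rho\int_0^T\int\frac{|u|^\rho}{|x|}\,dxdt\le\int_0^\infty B\,dr\le\frac{2\Gamma D}{1-\theta}.
\end{equation}

\textbf{Step 4. General potentials.} Let $V_n$ and $u_n$ be as in Lemma \ref{lem-approx}. The corresponding constants $\theta_n,\Gamma_n,D_n$ converge to $\theta,\Gamma,D$, and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for each $t\in[0,T]$. By weak lower semicontinuity and Fatou's lemma, \eqref{mora-a} and \eqref{mora-b} hold for $u$. Letting $T\to\infty$ and reversing time, we obtain \eqref{mora}.
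\end{proof}

\subsection{Morawetz estimate in the focusing case}

\begin{proposition}\label{prop-local}
Under the assumptions of the focusing case of Theorem \ref{theo-main},
\begin{equation}\label{local}
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|^2_{L^6(|x|\le R)}\,dt=0\quad\text{for every }R>0.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that for all $T>0$ and all integers $J\ge1$,
\begin{equation}\label{local-J}
\frac1T\int_0^T\|u(t)\|^2_{L^6(|x|\le2^J)}\,dt\le C\Big(\frac1J+\frac{4^J}T\Big),
\end{equation}
with $C$ independent of $J$ and $T$.

Suppose first that $V\in C_c^\infty$, and that $\|u(t)\|_{H^1}\le A$ and $\Nc(u(t))\le1-\eta$ on $[0,T]$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For $J\le j<2J$, put
\[
\chi_j(x):=\chi(2^{-j}x),\qquad X^j:=\chi_j^2\,x,\qquad\Omega_j:=\{2^j\le|x|\le2^{j+1}\}.
\]
Up to errors that are uniformly bounded and supported in $\Omega_j$, we have $\nabla X^j=\chi_j^2\,\mathrm{Id}$, $\dive X^j=3\chi_j^\rho$ and $\Delta\dive X^j=0$. Also $X^j\cdot\nabla V\le0$. So \eqref{identity} gives
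\[
\frac d{dt}\Mca_{X^j}\ge4\Big(\|\nabla(\chi_ju)\|_{L^2}^2-\frac{3\alpha}{2\rho}\|\chi_ju\|_{L^\rho}^\rho\Big)
-C\int_{\Omega_j}\big(|\nabla u|^2+|u|^2+|u|^\rho\big)dx.
\]
Since $\Nc(\chi_ju)\le1-\eta$, by \eqref{coer} and the Sobolev inequality the first term on the right is at least $c\|u\|^2_{L^6(|x|\le2^J)}$, where $c=c(\alpha,\eta)>0$. The sets $\Omega_j$ have disjoint interiors, and $|\Mca_{X^j}|\lesssim4^JA^2$. Averaging over $j$ and over $t\in[0,T]$ yields \eqref{local-J} with $C=C(\alpha,A,\eta)$.

For general $V$, choose $\eta>0$ with $\sup_t\Nc(u(t))\le1-2\eta$, and apply Lemma \ref{lem-approx} with $U=0$. For large $n$ we have $\Nc(u_n(t))\le1-\eta$ on $[0,T]$. By \eqref{energy-f}, $u_n$ then obeys an $H^1$ bound that depends on neither $n$ nor $T$. We apply \eqref{local-J} to $u_n$ and pass to the limit by lower semicontinuity.
\end{proof}

\section{Scattering}\label{S5}

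In both cases of Theorem \ref{theo-main} we have \eqref{bounded}. By Lemma \ref{lem-scat}, it remains to verify \eqref{windows}.

\begin{proof}[Proof of Theorem \ref{theo-main} in the defocusing case]
Let $\zeta_R(x):=\min\{|x|/R,1\}$. Since
\[
\frac d{dt}\int\zeta_R|u|^2dx=2\ima\int\overline u\,\nabla\zeta_R\cdot\nabla u\,dx\le\frac{2A^2}R,
\]
we have $\int_{|x|\ge R}|u(t)|^2dx\le\int\zeta_R|u_0|^2dx+2A^2t/R$. We take $R=t\log t$ and interpolate with $L^6$ to get
\begin{equation}\label{exterior}
\lim_{t\to\infty}\int_{|x|\ge t\log t}|u(t)|^\rho dx=0.
\end{equation}
Suppose that \eqref{windows} fails for some $L$. By \eqref{exterior}, there are $\eps>0$ and a large $j_0$ such that
\[
\int_{(j-1)L}^{jL}\int_{|x|\le t\log t}|u|^\rho\,dxdt\ge\eps,\qquad j\ge j_0.
\]
Then
\[
\int_0^\infty\int\frac{|u|^\rho}{|x|}\,dxdt\ge\sum_{j\ge j_0}\frac\eps{jL\log(jL)}=\infty,
\]
which contradicts Theorem \ref{theo-mora}.
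\end{proof}

In the focusing case, Proposition \ref{prop-local} controls bounded regions, and the next lemma controls their complement.

\begin{lemma}\label{lem-far}
Under the assumptions of the focusing case of Theorem \ref{theo-main}, if $t_n\to\infty$ and $|x_n|\to\infty$, then $u(t_n,\cdot+x_n)\rightharpoonup0$ in $H^1$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. The functions $w_n(t):=u(t_n+t,\cdot+x_n)$, $t\ge-t_n$, solve \eqref{NLS} with potential $V(\cdot+x_n)$. They are bounded in $L^\infty H^1$, and $\partial_tw_n$ is bounded in $L^\infty H^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence, $w_n(t)\rightharpoonup w(t)$ in $H^1$ for every $t\in\R$, where $w\in L^\infty(\R,H^1)\cap W^{1,\infty}(\R,H^{-1})$.

We have $w_n(t)\to w(t)$ in $L^{\alpha+1}_{\rm loc}$ and $V(\cdot+x_n)\to0$ in $L^{3/2}_{\rm loc}$. So $w$ solves the focusing equation without potential. By uniqueness of weak $H^1$ solutions \cite[Section 4.2]{Caz}, $w$ is the strong solution with datum $w(0)$. By weak lower semicontinuity, $\sup_{t\in\R}\Nc(w(t))<1$. Theorem \ref{theo-DR}, applied backward in time, gives $w_-\in H^1$ such that
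\begin{equation}\label{w-minus}
e^{iL\Delta}w(-L)\to w_-\quad\text{in }H^1\text{ as }L\to\infty.
\end{equation}

Fix $L>0$ and consider the linear solutions $z_n(t):=[e^{-i(t+L)\Hc}u(t_n-L)](\cdot+x_n)$. The same compactness argument applies to them. Every limit solves the free linear equation and equals $w(-L)$ at time $-L$. Hence $z_n(0)\rightharpoonup e^{iL\Delta}w(-L)$ in $H^1$. By \eqref{past}, with $t=t_n$ and $s=t_n-L$, and by \eqref{lin-decay},
\[
\|e^{iL\Delta}w(-L)\|_{L^\rho}\le\liminf_{n\to\infty}\|e^{-iL\Hc}u(t_n-L)\|_{L^\rho}\le CL^{-\frac\alpha{2\rho}}.
\]
Together with \eqref{w-minus}, this gives $w_-=0$. Therefore $M(w(0))=M(w_-)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main} in the focusing case]
For $y\in\mathbb Z^3$ let $C_y:=y+[0,1]^3$. By Lemma \ref{lem-far} and the Rellich theorem,
\[
\delta(R):=\sup\big\{\|u(t)\|_{L^\rho(C_y)}:\ t\ge R,\ |y|\ge R\big\}\to0\quad\text{as }R\to\infty.
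\]
For $t\ge R$, the Sobolev inequality on each cube gives
\[
\int_{|x|\ge R+2}|u(t)|^\rho dx\le\delta(R)^\alpha\sum_y\|u(t)\|^2_{L^\rho(C_y)}\lesssim\delta(R)^\alpha A^2.
\]
On the other hand, $\int_{|x|\le R+2}|u(t)|^\rho dx\le C(A,R)\|u(t)\|^2_{L^6(|x|\le R+2)}$. By Proposition \ref{prop-local},
\[
\limsup_{T\to\infty}\frac1T\int_0^T\|u(t)\|_{L^\rho}^\rho\,dt\lesssim\delta(R)^\alpha A^2.
\]
Letting $R\to\infty$, we see that the left side is zero. This implies \eqref{windows}.
\end{proof}

\section{Long time dynamics in the focusing case}\label{S6}

\begin{proof}[Proof of Corollary \ref{coro-below}]
We recall the standard argument \cite{HR,Dinh}. Let
\[
y(t):=\frac{\|\nabla u(t)\|_{L^2}\|u(t)\|_{L^2}^\sigc}{\|\nabla Q\|_{L^2}\|Q\|_{L^2}^\sigc}.
\]
The sharp Gagliardo--Nirenberg inequality reads $\Nc(u(t))\le y(t)^{3\alpha/2}$. With $V\ge0$ and \eqref{poho}, it gives
\[
\frac{3\alpha\,y(t)^2-4\,y(t)^{3\alpha/2}}{3\alpha-4}\le\frac{E(u_0)[M(u_0)]^\sigc}{E_0(Q)[M(Q)]^\sigc}<1.
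\]
As a function of $y\in[0,1]$, the left side increases from $0$ to $1$. Since $y(0)<1$ and $y$ is continuous, $\sup_ty(t)<1$. So \eqref{crit} holds in both time directions, and Theorem \ref{theo-main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-fail}]
We write $Q_\alpha$ for the ground state with exponent $\alpha$. Fix $\alpha_0\in[\frac43,4)$. Since $Q_{\alpha_0}$ is positive and decays exponentially, there is an interval on which $(r^3Q_{\alpha_0}^2)'<0$. Let $Z\ge0$ be a non-zero smooth radial function supported in the corresponding annulus. Then
\begin{equation}\label{b}
b:=\int(x\cdot\nabla Z)Q_{\alpha_0}^2\,dx=-4\pi\int_0^\infty Z\,(r^3Q_{\alpha_0}^2)'\,dr>0.
\end{equation}
On spaces of real radial functions, consider
\[
\mathcal F(\varphi,\eps,\alpha):=-\Delta\varphi+\varphi+\eps Z\varphi-|\varphi|^{\alpha+1},\qquad
\mathcal F(\cdot,\eps,\alpha):H^2_{\rm rad}\to L^2_{\rm rad}.
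\]
Since $H^2\subset L^\infty$, this map and its derivatives in $\varphi$ and $\eps$ are jointly continuous. At $(Q_{\alpha_0},0,\alpha_0)$ its derivative in $\varphi$ is $L_+:=-\Delta+1-(\alpha_0+1)Q_{\alpha_0}^{\alpha_0}$. This operator is invertible on radial functions, by the non-degeneracy of the ground state \cite{Kwong,CGNT}. The implicit function theorem gives non-zero solutions $\varphi_{\eps,\alpha}$ of $\mathcal F=0$ for $(\eps,\alpha)$ near $(0,\alpha_0)$. They are continuous in $(\eps,\alpha)$ and $C^1$ in $\eps$. For $\eps\ge0$ they are positive by the maximum principle. Hence $e^{it}\varphi_{\eps,\alpha}$ solves the focusing problem with $V=\eps Z$, and $\varphi_{0,\alpha}=Q_\alpha$ by uniqueness \cite{Kwong}.

Now take $\alpha=\alpha_0$ and $Q=Q_{\alpha_0}$. At $\eps=0$ we have $\partial_\eps\varphi=-L_+^{-1}(ZQ)$. From the identities
\[
L_+Q=-\alpha Q^{\alpha+1},\qquad L_+\Big(\frac2\alpha Q+x\cdot\nabla Q\Big)=-2Q,
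\]
we obtain, at $\eps=0$,
\begin{align}
\partial_\eps\|\varphi\|_{L^\rho}^\rho&=\frac\rho\alpha\int ZQ^2dx,\label{dN}\\
\partial_\eps M(\varphi)&=\int ZQ\Big(\frac2\alpha Q+x\cdot\nabla Q\Big)dx=-\frac{3\alpha-4}{2\alpha}\int ZQ^2dx-\frac b2.\label{dM}
\end{align}

(i) Let $\alpha_0>\frac43$. By \eqref{poho}, \eqref{dN} and \eqref{dM},
\[
\partial_\eps\log\Nc(\varphi)\big|_{\eps=0}
=\frac1{M(Q)}\Big[\Big(\frac{4-\alpha}{2\alpha}-\sigc\frac{3\alpha-4}{2\alpha}\Big)\int ZQ^2dx-\frac{\sigc b}2\Big]
=-\frac{\sigc b}{2M(Q)}<0.
\]
Since $\Nc(Q)=1$, we have $\Nc(\varphi_{\eps,\alpha_0})<1$ for all small $\eps>0$.

(ii) Let $\alpha_0=\frac43$. By \eqref{b} and \eqref{dM}, $M(\varphi_{\eps,4/3})<M(Q_{4/3})$ for all small $\eps>0$. Fix such an $\eps$. By continuity, there is $\delta>0$ such that $\varphi=\varphi_{\eps,\alpha}$ satisfies $M(\varphi)\le(1-\delta)M(Q_\alpha)$ for $\alpha$ near $\frac43$. For these $\alpha$, the quantities $|E(\varphi)|$ and $\|\nabla\varphi\|_{L^2}$ are bounded above, while $M(Q_\alpha)$ and $\|\nabla Q_\alpha\|_{L^2}$ are bounded away from zero. Hence, for $\alpha>\frac43$, \eqref{poho} gives
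\[
\frac{E(\varphi)[M(\varphi)]^\sigc}{E_0(Q_\alpha)[M(Q_\alpha)]^\sigc}\le C\sigc(1-\delta)^\sigc,\qquad
\frac{\|\nabla\varphi\|_{L^2}\|\varphi\|_{L^2}^\sigc}{\|\nabla Q_\alpha\|_{L^2}\|Q_\alpha\|_{L^2}^\sigc}\le C(1-\delta)^{\sigc/2}.
\]
As $\alpha\downarrow\frac43$ we have $\sigc\to\infty$, so both bounds tend to zero. This proves \eqref{below} for $\alpha$ close to $\frac43$.
\end{proof}

\appendix
\section*{Appendix}

We verify Remarks \ref{rem-Kato} and \ref{rem-sharp}.

\emph{The Kato norm of a radial potential.} By Newton's theorem,
\[
\int\frac{|U(|y|)|}{|x-y|}\,dy=4\pi\int_0^\infty\frac{r^2|U(r)|}{\max\{r,|x|\}}\,dr,
\]
and this is largest at $x=0$. If that value is finite, then by dominated convergence the truncations $U\mathbf 1_{\{r\le n,\,|U|\le n\}}$ converge to $U$ in the Kato norm.

\emph{Sharpness of the constant $4\pi$.} Let $c>1$ and $V:=-c\,\delta^{-1}|x|^{-1}\mathbf 1_{\{1\le|x|\le1+\delta\}}$, so that $\|V\|_\Kc=4\pi c$. For $f:=\min\{1,|x|^{-1}\}$,
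\[
\int\big(|\nabla f|^2+V|f|^2\big)dx=4\pi\Big(1-c\,\frac{\log(1+\delta)}\delta\Big)<0
\]
if $\delta$ is small. After a cutoff at large distance, the same inequality holds for a function in $H^1$. Testing with a small multiple of this function, we see that for small $\omega>0$ the defocusing functional $E+\frac\omega2M$ has negative infimum on $H^1$. It is coercive and weakly lower semicontinuous, because $V$ is bounded with compact support and $\int|V||\varphi|^2dx\lesssim\|\varphi\|_{L^\rho}^2$. So it has a minimizer $\varphi\ne0$, and $e^{i\omega t}\varphi$ is a standing wave.

\emph{Non-radial perturbations.} For $V\in C^1_c(\R^3)$, put
\[
U(r):=-\int_r^\infty\max_{\omega\in\Sb^2}\partial_s[V(s\omega)]\,ds,\qquad W:=V-U(|\cdot|).
\]
Both functions are bounded and compactly supported, and $\partial_rW\le0$. So \eqref{V3} holds. If $V$ is radial, then $W=0$. For potentials supported in a fixed ball, $\int_0^\infty rU_-\,dr$ depends continuously on $V\in C^1$, so \eqref{V4} is an open condition.

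\end{document}
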